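\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\J}{\mathbf J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\der}{\mathrm d}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Positive measure of invariant tori near elliptic equilibria
with arbitrary compact symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hamiltonian systems with a compact symmetry group $G$ near an
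elliptic equilibrium that is fixed by $G$. In general the symmetry
forces multiple frequencies, so that Arnold's theorem on invariant tori
does not apply. We show that a twist condition nevertheless always
exists. For every symplectic representation of $G$ there is a non-zero
polynomial $\Delta$ in finitely many Taylor coefficients of the
Hamiltonian with the following property: if the equilibrium is elliptic
and $\Delta\ne0$, then quasi-periodic invariant tori fill a set of
measure at least $r^\kappa$ in every small ball of radius $r$ around it.
The same holds if one prescribes a definite quadratic part, with
arbitrary resonances, and any finite number of further Taylor
coefficients. The tori lie at the end of a chain of relative equilibria
of successive normal forms. We finish with some examples.
\end{abstract}

\section*{Introduction}

The small oscillations of a symmetric physical system come in multiplets
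of equal frequency. This is familiar from molecules and from field
theories with an internal symmetry. In dynamical terms it means that a
symmetric equilibrium is resonant, and that no symmetric perturbation
removes the resonance. The generic theory of Hamiltonian systems
therefore has to be rebuilt when a group acts.

The local problem concerns a symplectic representation $V$ of a compact
group $G$ and a $G$-invariant function $h$ with a critical point at $0$.
Montaldi, Roberts and Stewart \cite{MRS} found periodic orbits in this
setting, and Ortega and Ratiu \cite{OR} found relative equilibria.
Sommerfeld \cite{thesis,Som} constructed manifolds of relative
equilibria tangent to sums of weight spaces with linearly independent
weights. She computed their isotropy groups and, building on Patrick and
Roberts \cite{PR}, the dimensions of their strata. She proposes this as
a step towards understanding the low energy dynamics caused by large
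symmetry groups. Her strata have dimension at most $\dim G+\rank G$, so
they form a null set when $V$ is large.

This article deals with sets of initial conditions of positive measure.
Without symmetry, the basic result is due to Arnold \cite{Arn}, see also
\cite{Pos}. If an elliptic equilibrium has no resonance of order at most
$4$ and a determinant formed from the $4$-jet does not vanish, then
quasi-periodic tori fill a set of positive measure near it. The
determinant condition can be weakened considerably \cite{Rus,EFK}, but
these results still start from an integrable Birkhoff normal form. At a
resonance the normal form need not be integrable \cite{Dui}.

Particular resonant systems have been treated by explicit computation.
Examples in which symmetry causes a resonance are the periodic
Fermi--Pasta--Ulam chain \cite{Rink} and the planetary problem
\cite{Fej,CP}. A common method is to look for an elliptic equilibrium of
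the reduced normal form and to apply a KAM theorem with several time
scales near it, see \cite{HLY,MPY}. To our knowledge there has been no
theorem for all representations, nor for all definite resonances in the
absence of symmetry.

The main result, Theorem~\ref{thm:main}, covers both. For every $G$ and
$V$ there are integers $d,\kappa$ and a non-zero polynomial $\Delta$ on
the space of invariant $d$-jets such that the following holds. If the
equilibrium is elliptic and $\Delta(j^dh)\neq0$, then for all small $r$
the ball of radius $r$ contains a set of measure at least $r^\kappa$
that consists of quasi-periodic invariant tori of dimension
\begin{equation}\label{eq:s}
 s=\tfrac12\left(\dim V-\dim G+\dim G_\mu\right).
\end{equation}
Here $\mu$ is the momentum of a generic point of $V$. The group may be
finite or disconnected, and there is no condition on the weights.
Moreover, we may prescribe any finite jet with definite quadratic part,
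and such a polynomial still exists on the space of its extensions. The
proof does not give explicit values of $d$, $\kappa$ or $\Delta$, and we
do not claim that the tori have positive density at $0$.

The approach is as follows. The Birkhoff normal form has an additional
torus symmetry. We minimize it on a momentum level and obtain a relative
equilibrium. Its isotropy group may force new resonances, so we
normalize and minimize again, until no degree of freedom is left. The
difficulty is to prove non-degeneracy at every stage, since we know
neither the minima nor the orders at which the relevant terms appear. We
do this by treating the Taylor coefficients of $h$ as algebraically
independent elements of a real closed field and differentiating the
whole construction with derivations of this field. The model for this
step is the algebraic proof of Sard's theorem. A compactness argument of
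Artin--Lang type then yields a single polynomial $\Delta$.
Semialgebraic genericity conditions on finite jets play a similar role
in Field's equivariant bifurcation theory \cite{Field}.

In the last section we discuss some examples. In one of them, no
condition on jets of order less than $12$ can imply the existence of
tori.

\section{Preliminaries}

\subsection{Notation for symplectic representations}

Let $K$ be a compact Lie group with identity component $K^\circ$. On a
symplectic representation $E$ of $K$ we fix an invariant Hermitian
structure compatible with the symplectic form. We write $\J$ for the
quadratic momentum map and $\J^\xi$ for its components. We call $E$
\emph{proper} if $\J^{-1}(0)=\{0\}$. Then all levels of $\J$ are
compact.

Throughout, $V\neq0$ is a symplectic representation of the compact group
$G$. A \emph{Hamiltonian} is a smooth $G$-invariant function $h$ near
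$0\in V$ with $h(0)=0$ and $\der h(0)=0$. Its $d$-jet at $0$ is denoted
by $j^dh$. A quadratic form is \emph{elliptic} if its linear Hamiltonian
flow is bounded. Definite forms are elliptic. An \emph{invariant
$s$-torus} is an embedded torus of dimension $s$ on which the flow is
conjugate to a linear flow with rationally independent frequencies.

\begin{lemma}\label{lem:williamson}
Let $E=\bigoplus_jE_j$ be an orthogonal decomposition into irreducible
complex representations. For every invariant elliptic quadratic form $Q$
there is an equivariant linear symplectic map $L$ with
$Q(Lv)=\sum_j\nu_j|v_j|^2$.
\end{lemma}

\begin{proof}
The group $K$ and the flow of $Q$ lie in a common compact group, so they
preserve a compatible complex structure. Any two $K$-invariant
compatible complex structures are conjugate by an equivariant symplectic
map. Hence we may assume that $Q$ is Hermitian. Now use the spectral
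theorem and Schur's lemma.
\end{proof}

\subsection{Cross-sections and slices}

We identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner
product. By the principal cross-section theorem
\cite[Section~3]{LMTW}, a closed Weyl chamber of $K^\circ$ has a
relatively open face $\sigma$ with the following properties. The cone
$Y=\J^{-1}(\sigma)$ is a connected symplectic submanifold, and
$K^\circ\times_{K_\sigma}Y\to E$ is a diffeomorphism onto an open dense
set. Here $K_\sigma\subset K^\circ$ is the common isotropy group of the
points of $\sigma$.

Let $\J_\perp$ be the component of $\J$ orthogonal to
$\mathfrak k_\sigma$. At $y\in Y$ its derivative maps
$\mathfrak k_\sigma^\perp y$ isomorphically onto
$\mathfrak k_\sigma^\perp$. Thus near $Y$, the map $\J_\perp$ is a
submersion with zero set $Y$. If $K^\circ$ is a torus, then $Y=E$.
Multiplying $K$ by a commuting torus changes neither $Y$ nor $\J_\perp$.
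The Hamiltonian vector field of an invariant function is tangent to $Y$.
For $(K,E)=(G,V)$ we have $\dim Y=2s$, with $s$ as in \eqref{eq:s}.

On a product $\T^l\times\R^l\times W$ with coordinates $(\theta,a,w)$
and a symplectic vector space $W$, we always use the form
$\sum\der\theta_j\wedge\der a_j+\omega_W$.

\begin{lemma}\label{lem:slice}
Let $E\ne0$ be proper. There are a torus $A\cong\T^l$ in $K_\sigma$ with
$l\ge1$ and a point $\mu\in\sigma$ such that $Z=\J^{-1}(\mu)$ is a
non-empty compact regular level of the momentum map $\J_A$ of $A$ on
$Y$. For each $y\in Z$ there are a symplectic representation $W$ of a
finite group $\Gamma_0$ and a smooth germ
$\psi\colon(\R^l\times W,0)\to(Y,y)$ with these properties:
\begin{enumerate}
\item[(a)] $\Psi(\theta,a,w)=\theta\cdot\psi(a,w)$ is a local
symplectomorphism to $Y$, and $\J_A\circ\Psi=\J_A(y)+a$.
\item[(b)] For every $k$, the $k$-jets at $0$ of the functions
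$f\circ\psi$ with $f\in\R[E]^K$ are exactly the $k$-jets that are
invariant under the action of $\Gamma_0$ on $w$.
\end{enumerate}
Finitely many pairs $(\Gamma_0,W)$ suffice for all $y\in Z$.
\end{lemma}

\begin{proof}
Within the maximal torus, let $A$ be a complement of the identity
component of the kernel of the action on $Y$. The components of $\J$
along this kernel vanish on $Y$, so $\J|_Y$ is a linear function of
$\J_A$. Since $E$ is proper, $l\geq1$. The torus $A$ acts locally freely
at generic points of $Y$. Hence $\J_A(Y)$ has interior points, and so
does $\J(Y)$ within its linear span.

An element of $K$ that fixes a point of $\sigma$ normalizes $K_\sigma$.
Such elements induce only finitely many linear maps on the span of
$\sigma$. By Sard's theorem we can therefore choose $\mu\in\J(Y)$ such
that $Z$ is a regular level and $K_\mu$ fixes $\J(Y)$ pointwise. Then
$K_\mu$ preserves $Y$ and $\J|_Y$, and its Lie algebra induces the same
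vector fields on $Y$ as that of $A$. Since $A$ acts locally freely at
$y\in Z$, the isotropy group $K_y$ acts on $Y$ through a finite group.

By the Marle--Guillemin--Sternberg normal form \cite{GS}, the
$K_\mu$-space $Y$ is isomorphic near the orbit of $y$ to
$K_\mu\times_{K_y}(\R^l\times W)$. Here $K_y$ acts trivially on $\R^l$
and through a finite group $\Gamma_0$ on $W$. The map
$\psi(a,w)=[1,a,w]$ satisfies (a). Its image is a slice for the
$K$-action on $E$, so (b) holds for smooth invariant $f$. It then holds
for polynomials, because invariant polynomials are locally $C^k$-dense
in the smooth invariant functions. The last assertion follows from the
compactness of $Z$.
\end{proof}

For each proper representation we fix a choice of $A$ and $\mu$.

\subsection{Facts from real algebra}\label{sec:real}

We refer to \cite{BCR} for real closed fields and semialgebraic sets.
Let $R$ be an ultrapower of $\R$. It is a real closed field containing
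$\R$. We put $\KK=R((t))$ and order this field so that $t$ is positive
and smaller than every positive element of $R$. Its real closure is the
field $\mathbb P$ of Puiseux series. To \emph{ramify} means to replace
$t$ by a power $t^e$. After ramification, any finitely many elements of
$\mathbb P$ lie in $\KK$.

\begin{remark}\label{rem:transfer}
Lemma~\ref{lem:slice} also holds for points $y\in Z(R)$, with a formal
power series $\psi$ over $R$. Indeed, $y$ is represented by a family of
real points, and we may assume that they share the pair $(\Gamma_0,W)$.
The Taylor coefficients of their germs define $\psi$. Part (a) consists
of identities between coefficients. In part (b) we can take for $f$ a
polynomial of degree at most $k$ in fixed generators of $\R[E]^K$. Hence
both parts pass to the ultrapower.
\end{remark}

The next lemma is the formal curve selection lemma, compare
\cite{Ruiz}. We include the proof because we need it over $R$.

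\begin{lemma}\label{lem:curve}
Let $\varphi$ be a homomorphism of $R$-algebras from
$R[[x_1,\dots,x_n]]$ to an ordered field, and let $f_1,\dots,f_k$ be
power series. There is an arc $x(\tau)\in(\tau R[[\tau]])^n$ such that
$f_i(x(\tau))$ has the same sign as $\varphi(f_i)$ for every $i$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear, and we may omit those $f_i$ that are zero.
After a linear change of variables, each $f_i$ is a unit times a
Weierstrass polynomial $P_i$ in $x_n$. Units are squares up to sign, so
we can replace $f_i$ by $P_i$.

By Tarski's theorem, whether the $P_i$ take prescribed signs at some
point of a real closed field depends only on the signs of finitely many
integer polynomials in their coefficients. By induction there is an arc
in the first $n-1$ variables that gives these polynomials the same signs
as $\varphi$ does. Hence some Puiseux series $x_n(\tau)$ gives the
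required signs. Along the arc, all roots of the $P_i$ have positive
order. So $x_n(\tau)$ can be chosen of positive order. Finally we
replace $\tau$ by a power of $\tau$.
\end{proof}

We call $y\in Z$ a \emph{second order minimum} of a function if its
restriction to $Z$ has vanishing derivative and positive semidefinite
Hessian at $y$. This is a closed semialgebraic condition on $y$ and the
first two derivatives of the function at $y$. It therefore makes sense
over $\mathbb P$. By the chain rule it can be tested in a formal chart.

\begin{lemma}\label{lem:minimum}
Let $z$ denote linear coordinates on $E$, and let $f\in R[[z,t]]$. Then
the function $y\mapsto f(ty,t)$ has a second order minimum in
$Z(\mathbb P)$.
\end{lemma}

\begin{proof}
Since $Z$ is compact, the coordinates of points of $Z(\mathbb P)$ have
non-negative order. Let $f_k$ be the truncation of $f$ at degree $k$. By
Tarski's theorem, the polynomial $f_k(ty,t)$ attains its minimum on
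$Z(\mathbb P)$ at some point $y_k$.

A closed semialgebraic set is a finite union of sets defined by weak
polynomial inequalities \cite[Section~2.7]{BCR}. We pass to a
subsequence along which the same member of this union occurs. After
clearing powers of $t$, we obtain finitely many $g_i\in R[[z,t]]$ with
two properties. First, the inequalities $g_i(ty,t)\ge0$ imply that $y$
lies in $Z$ and is a second order minimum of $f(ty,t)$. Second, for each
$m$ we have $g_i(ty_k,t)\ge-t^m$ for all large $k$.

Take a non-principal ultrapower, indexed by $k$, of the ring of Puiseux
series of non-negative order. The elements divisible by all powers of
$t$ form a convex prime ideal, so the quotient embeds into an ordered
field. Evaluation at the points $(ty_k,t)$ defines a homomorphism
$\varphi$ to this field with $\varphi(t)>0$ and $\varphi(g_i)\ge0$.
Lemma~\ref{lem:curve} gives an arc $(z(\tau),t(\tau))$ with the same
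signs. We reparametrize it so that $t=\tau^e$ and set $y=z/t$.
\end{proof}

\subsection{Review of the classical KAM theorem}

We only need the non-degenerate KAM theorem for a fixed integrable
system, together with its measure estimate.

\begin{theorem}[\cite{Pos}]\label{thm:kam}
For every $n$ there is an integer $k_0$ with the following property. Let
$H_0$ be a non-degenerate quadratic form on $\R^n$, let $B$ be a ball,
and let $B'$ be a larger concentric ball. Suppose that $H$ is smooth on
$\T^n\times B'$ and that $\varepsilon=\|H-H_0\|_{C^{k_0}}$ is small.
Then $\T^n\times B$ is covered, up to a set of measure
$O(\sqrt\varepsilon)$, by invariant $n$-tori of $H$ that are Lagrangian
graphs over $\T^n$.
\end{theorem}

\section{Formal tori: Reduction along relative equilibria}

In this section we work over the field $R$. For
$P=\T^n\times\R^n\times E$ with coordinates $(\theta,I,v)$, let $R[P]$
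be the algebra of polynomials in $\cos\theta_j$, $\sin\theta_j$, $I$ and
$v$. A \emph{formal map} $\Theta\colon P'\to P$ is a homomorphism of
$R$-algebras $R[P]\to R[P'][[t]]$, written $f\mapsto f\circ\Theta$.
Formal maps can be composed, and they pull back differential forms, with
$t$ as a parameter. We call $\Theta$ \emph{canonical} if
$\Theta^*\omega_P=t^b\omega_{P'}$ for some integer $b\ge0$.

Our formal Hamiltonians do not depend on $\theta$. They belong to
\[
 \cO(I,v)=R[I,v][[t]]\qquad\text{or}\qquad\cF(I,v)=\cO(I,v)[1/t],
\]
and we use the $t$-adic topology on these rings. The Poisson bracket of
two such functions involves only derivatives in $v$. Averaging over a
compact group is done coefficient by coefficient.

\subsection{Variations}

An $\R$-linear derivation of $R$ acts on formal series through their
coefficients. Let $\mathcal D$ be the space of $\KK$-linear combinations
of these operators. Each $\delta\in\mathcal D$ is a derivation that
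annihilates $t$, the coordinates and all real constants. It commutes
with partial derivatives and with the group actions. For a substitution
$\phi$ we have the chain rule
\begin{equation}\label{eq:chain}
 \delta(H\circ\phi)=(\delta H)\circ\phi+\der H(\phi)\,\delta\phi .
\end{equation}

\begin{definition}
A \emph{variation} of $H\in\cF(I,v)^K$ is a function
$\delta H+\{\chi,H\}$ with $\delta\in\mathcal D$ and $\chi\in\cF^K$. We
call $H$ \emph{flexible} if its variations are dense in $\cF^K$. We call
it \emph{weakly flexible} if their closure contains $|v|^{2D}\cF^K$ for
some $D\ge0$.
\end{definition}

The variations form a vector space over $\KK$, so it suffices to test
density on real polynomials. In particular, both properties survive
ramification and multiplication of $H$ by a power of $t$.

\begin{lemma}\label{lem:invariance}
Let $H\in\cF(I,v)^K$ be flexible. Then $H\circ\phi$ is flexible for each
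of the following substitutions:
\begin{enumerate}
\item[(a)] $(I,v)\mapsto(t^{2k}I,t^kLv)$, where $k\ge 0$, $L$ is an
equivariant symplectic matrix over $\KK$, and $t^kL$ has no pole;
\item[(b)] an equivariant substitution with components in $\cO$ that
fixes $I$, is symplectic in $v$, and equals the identity modulo $t$.
\end{enumerate}
If $H$ is invariant under a larger compact group of linear symplectic
maps, then it is flexible for that group as well.
\end{lemma}

\begin{proof}
Put $X=(\der_v\phi)^{-1}\delta\phi$. The last term of \eqref{eq:chain}
is the derivative of $H\circ\phi$ along $X$. For fixed $I$, the
substitution multiplies $\omega_E$ by a power of $t$. Applying $\delta$
to this identity shows that $X$ preserves $\omega_E$. So $X$ is the
Hamiltonian vector field of an element of $\cF$, which we may average
over $K$. Hence $f\mapsto f\circ\phi$ maps variations of $H$ to
variations of $H\circ\phi$. This map is continuous and has dense image
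in $\cF^K$. The last assertion follows by averaging over the larger
group.
\end{proof}

Flexibility yields all the non-degeneracy conditions that we need. Let
$W=\bigoplus_jW_j$ be a representation of a finite group $\Gamma$, split
as in Lemma~\ref{lem:williamson}. We denote by $S_W$ the torus that acts
by an independent unit scalar on each $W_j$. Note that $W$ is a proper
representation of $\Gamma\times S_W$.

\begin{lemma}\label{lem:nondegenerate}
Let $H\in\cF(I,w)^\Gamma$ be flexible with $\der_wH(0)=0$, and let $Q$
be the quadratic part of $H(0,\cdot)$.
\begin{enumerate}
\item[(a)] $Q$ is non-degenerate.
\item[(b)] If $Q=\sum_j\nu_j|w_j|^2$, then the $\nu_j\in\KK$ are
linearly independent over $\mathbb Q$.
\item[(c)] If $W=0$, then $\det\partial_I^2H(0)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A dense subspace of a finite-dimensional $\KK$-vector space is the whole
space. Thus every invariant $2$-jet at $0$ is the jet of a variation.
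Put $I=0$ and use subscripts for the homogeneous parts in $w$. The
linear and the quadratic part of a variation are
\[
 \{\chi_1,Q\}\qquad\text{and}\qquad
 \delta Q+\{\chi_2,Q\}+\{\chi_1,H_3\}.
\]
The map $\chi_1\mapsto\{\chi_1,Q\}$ is therefore a surjective
endomorphism of the space of invariant linear forms. So it is injective.
By prescribing the linear part $0$, we see that every invariant
quadratic form can be written as $\delta Q+\{\chi_2,Q\}$.

For (a), write $|w|^2$ in this way and let $u\in W\otimes\KK$ lie in the
kernel of $Q$. Then $\{\chi_2,Q\}(u)=0$ and
\[
 (\delta Q)(u)=\delta\big(Q(u)\big)-\der Q(u)\,\delta u=0 .
\]
Hence $|u|^2=0$. Since $\KK$ is ordered, $u=0$.

For (b), let $m$ be a non-zero integer vector and write
$\sum_jm_j|w_j|^2=\delta Q+\{\chi_2,Q\}$. Averaging over $S_W$ removes
the bracket and gives $\delta\nu_j=m_j$. Thus
$\delta(\sum m_j\nu_j)=\sum m_j^2\ne0$, and so $\sum m_j\nu_j\ne0$.

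For (c), let $B$ be the quadratic part of $H(I)$. There is $\delta$ with
$\delta B=|I|^2$, and we argue as in (a).
\end{proof}

\subsection{The chain of relative equilibria}

The construction alternates between two operations. The first creates a
new torus symmetry near a minimum.

\begin{lemma}\label{lem:birkhoff}
Let $H\in\cF(I,w)^\Gamma$ be flexible. Suppose that $\der_wH(0)=0$ and
that $\der_w^2H(0)$ is positive semidefinite. After ramification there
is a canonical formal map $\Theta$ from $\T^n\times\R^n\times W$ to
itself such that $H\circ\Theta$ is a flexible element of
$\cF(I,w)^{\Gamma\times S_W}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nondegenerate}(a), the quadratic part $Q$ is positive
definite. By Tarski's theorem, Lemma~\ref{lem:williamson} holds over
$\mathbb P$ for positive definite forms. We ramify, make a substitution
as in Lemma~\ref{lem:invariance}(a), and multiply by a power of $t$. In
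this way we arrange that $H\in\cO$ and $Q=\sum\nu_j|w_j|^2$.

By Lemma~\ref{lem:nondegenerate}(b), $\sum m_j\nu_j\ne0$ for all integer
vectors $m\ne0$. Elements of $\KK$ with pairwise different orders are
linearly independent. Hence the orders of all these sums are bounded by
one number $c$. We substitute $(t^{2k}I,t^kw)$ with $k>c$ and divide by
$t^{2k}$. This gives
\[
 H=H_0(I)+Q(w)+H',\qquad H'\in t^k\cO,
\]
where $H_0$ is affine.

Let $\langle H'\rangle$ be the average over $S_W$, and suppose that
$H'-\langle H'\rangle\in t^j\cO$ with $j\ge k$. On polynomials of
$S_W$-weight $m$, the bracket with $Q$ is multiplication by
$\sum m_i\nu_i$, up to a non-zero complex constant. So there is a
$\Gamma$-invariant $\chi\in t^{j-c}\cO$ with
$\{\chi,Q\}=\langle H'\rangle-H'$. The Lie series
$\exp\{\chi,\cdot\}$ is a canonical formal map. It preserves the above
form of $H$, and the new non-invariant part lies in $t^{j+k-c}\cO$.
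Since $k>c$, the iteration converges $t$-adically. The limit is flexible
by Lemma~\ref{lem:invariance}.
\end{proof}

The second operation uses the symmetry to pass to the slice at a
relative equilibrium.

\begin{lemma}\label{lem:reduce}
Let $E\ne0$ be a proper representation of $K$, and let
$H\in\cF(I,v)^K$ be weakly flexible. After ramification there are a
representation $W$ of a finite group $\Gamma$, with
$\dim W=\dim Y-2l$, and a canonical formal map
\[
 \Theta\colon\T^{n+l}\times\R^{n+l}\times W\to\T^n\times\R^n\times E
\]
such that $H\circ\Theta$ satisfies the hypotheses of
Lemma~\ref{lem:birkhoff}. The $E$-component of $\Theta$ has the form
$t^e\Theta_1$ with $e\ge1$ and
\begin{equation}\label{eq:level}
 \J_\perp\circ\Theta_1=0,\qquad\J\circ\Theta_1\equiv\mu\pmod t .
\end{equation}
\end{lemma}

\begin{proof}
We first define $\Theta$. Then we show that it maps variations to
variations, and that the functions $f\circ\Theta$ are dense.

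\emph{Step 1: The relative equilibrium.}
We apply Lemma~\ref{lem:minimum} to $H(0,z)$, multiplied by a power of
$t$. After ramification we obtain a second order minimum
$y(t)\in Z(R[[t]])$ of the function $y\mapsto H(0,t^ey)$. Take
$\Gamma_0$, $W$ and $\psi$ at the point $y(0)\in Z(R)$, as in
Remark~\ref{rem:transfer}. The series $\Psi(\cdot,0,\cdot)$ is a formal
chart of $Z$. Hence $y(t)=\Psi(\theta(t),0,w(t))$, where $\theta(t)$ and
$w(t)$ are divisible by $t$. Let $\Gamma\subset\Gamma_0$ be the isotropy
group of $w(t)$. For $k\ge1$, to be chosen in Step~3, we put
\[
 \Theta(\theta,\theta',I,a,w)=
 \Big(\theta,\;t^{2e+2k}I,\;
 t^e\,\theta'\cdot\psi\big(t^{2k}a,\,w(t)+t^kw\big)\Big).
\]
This is a formal map, since the arguments of $\psi$ are divisible by
$t$. By Lemma~\ref{lem:slice}(a) it is canonical and satisfies
\eqref{eq:level}. Composition with $\Theta$ maps $\cF(I,v)^K$
continuously into $\cF(I,a,w)^\Gamma$. At the origin, $H\circ\Theta$ has
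vanishing first derivative and positive semidefinite second derivative
in $w$.

\emph{Step 2: Variations are mapped to variations.}
We regard $\Psi$ as a power series in $(\theta',a,w)$ and apply an
$\R$-linear derivation $\delta$ of $R$ to the identities
\[
 \J_\perp\circ\Psi=0,\qquad
 \J_A\circ\Psi=\J_A(Z)+a,\qquad
 \Psi^*\omega=\textstyle\sum\der\theta'_j\wedge\der a_j+\omega_W .
\]
Apart from $\Psi$, everything in them has real coefficients. The first
identity shows that $\delta\Psi=\der\Psi\,X$ for a formal vector field
$X$. By the third, $X$ is Hamiltonian. By the second, its Hamiltonian
does not depend on $\theta'$. The translation by $w(t)$ contributes the
constant vector field $\delta w(t)$, which is Hamiltonian as well. Thus
\eqref{eq:chain} gives
\[
 (\delta H)\circ\Theta=\delta(H\circ\Theta)+\{\chi',H\circ\Theta\}
\]
for some $\chi'\in\cF(I,a,w)$, which we may average over $\Gamma$. By
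linearity this holds for all $\delta\in\mathcal D$. Moreover, the vector
field of $H$ is tangent to $Y$. So $\{\chi,H\}\circ\Theta$ equals
$\{\chi\circ\Theta,H\circ\Theta\}$ up to a power of $t$.

\emph{Step 3: Density.}
For $f\in\KK[I,v]^K$ we write
\[
 \pi f=f\big(t^{2e}I,\,t^e\psi(a,w(t)+w)\big)\in R[[I,a,w,t]][1/t].
\]
We claim that every finite $\Gamma$-invariant jet over $\KK$ at
$(I,a,w)=0$ is the jet of some $\pi f$. By the Chinese remainder theorem
and averaging, it is the jet of $g(I,a,w(t)+w)$ for a
$\Gamma_0$-invariant polynomial $g$ over $\KK$. By
Lemma~\ref{lem:slice}(b), $g$ agrees to arbitrarily high order at $0$
with functions $f(t^{2e}I,t^e\psi(a,w))$. Here the coefficients of the
errors have poles of bounded order, since $g$ is a $\KK$-linear
combination of finitely many real invariant polynomials. As $w(t)$ is
divisible by $t$, the given jet is a $t$-adic limit of jets of functions
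$\pi f$. These jets form a subspace of a finite-dimensional $\KK$-vector
space. Such a subspace is closed, which proves the claim.

Give $I$ and $a$ the weight $2$ and $w$ the weight $1$. Choose finitely
many weighted homogeneous generators $u_i$ of $\R[I,a,w]^\Gamma$, of
weights $d_i$. By the claim there are $f_i$ such that $\pi f_i-u_i$
contains only terms of weight greater than $d_i$. We now take $k$ larger
than the pole orders of all $\pi f_i$. Then
\[
 t^{-kd_i}f_i\circ\Theta\in u_i+t\,\cO(I,a,w).
\]
By successive approximation, the algebra $\cF(I,v)^K\circ\Theta$ is
dense in $\cF(I,a,w)^\Gamma$.

Finally, $y(0)\neq0$, so $|v|^2\circ\Theta=t^{2e}(|y(0)|^2+O(t))$ is a
unit. Hence the image of $|v|^{2D}\cF(I,v)^K$ is dense as well. Together
with Step~2, this shows that $H\circ\Theta$ is flexible.
\end{proof}

From now on, $S$ is a torus that acts linearly and symplectically on $V$
and commutes with $G$. We assume that $V$ is a proper representation of
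$G\times S$. The symbols $\J$, $Y$, $\mu$ and $Z$ refer to this group.

\begin{lemma}\label{lem:formal}
Let $h$ be a $G$-invariant formal power series on $V$ over $R$, without
terms of degree less than $2$. Suppose that
\begin{enumerate}
\item[(a)] its quadratic part is $\J^\eta$ for some
$\eta\in\mathfrak s\otimes R$ on which no non-zero integral form of $S$
vanishes;
\item[(b)] for some $D\geq2$, every invariant series over $R$ of order
greater than $D$ equals $\delta h$ for an $\R$-linear derivation
$\delta$ of $R$.
\end{enumerate}
Then there is a canonical formal map
$\Theta=t^e\Theta_1\colon\T^s\times\R^s\to V$ with $e\ge1$ that
satisfies \eqref{eq:level}, such that $H=h\circ\Theta$ does not depend
on $\theta$ and $\det\partial_I^2H(0)\ne0$.
\end{lemma}

\begin{proof}
By (a), the usual Birkhoff procedure gives a formal symplectomorphism
$\Phi$, tangent to the identity, such that $h\circ\Phi$ is
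$S$-invariant. It is composed of flows of $G$-invariant polynomials.
Hence it is equivariant and preserves $\J_\perp$.

Let $f$ be a homogeneous $(G\times S)$-invariant polynomial of degree
greater than $D$, and choose $\delta$ with $\delta h=f\circ\Phi^{-1}$.
As in the proof of Lemma~\ref{lem:invariance}, we get
$f=\delta(h\circ\Phi)+\{\chi,h\circ\Phi\}$ for an invariant series
$\chi$. Thus $h(\Phi(tv))\in\cO(v)^{G\times S}$ is weakly flexible.

We now apply Lemmas~\ref{lem:reduce} and~\ref{lem:birkhoff} in turn.
After the first application, the phase space has dimension
$\dim Y=2s$. All later groups are of the form $\Gamma\times S_W$. For
them the cross-section is the whole representation, so this dimension no
longer changes. Each application of Lemma~\ref{lem:reduce} lowers the
dimension of the representation. We therefore arrive at $W=0$, and
Lemma~\ref{lem:nondegenerate}(c) gives the determinant condition.
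Property \eqref{eq:level} holds after the first application and is
preserved by the other compositions.
\end{proof}

\section{Measure of the set of invariant tori}

\subsection{Approximate tori}

We return to real coefficients. Let $\omega_0$ be the symplectic form of
$\T^s\times\R^s$.

\begin{definition}\label{def:approx}
An \emph{approximate torus of type $(p,M)$} for $h$ consists of integers
$1\le e\le p$ and $0\le b\le p$, a $V$-valued polynomial $\Theta_1$ in
$\cos\theta_j,\sin\theta_j,I_j$ $(j=1,\dots,s)$ and $t$, and a
polynomial $H(I,t)$. With $\Theta=t^e\Theta_1$, we require
\begin{gather*}
 \J_\perp\circ\Theta_1\equiv0,\qquad
 \Theta^*\omega\equiv t^b\omega_0,\qquad
 h\circ\Theta\equiv H\pmod{t^M},\\
 \J\circ\Theta_1\equiv\mu\pmod t,\qquad
 \det\partial_I^2H(0,t)\not\equiv0\pmod{t^p}.
\end{gather*}
\end{definition}

These conditions involve only the $M$-jet of $h$.

\begin{definition}
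A Hamiltonian $h$ has the \emph{property $(\mathrm T_\kappa)$} if, for
all small $r>0$, the invariant $s$-tori contained in $\{|x|<r\}$ cover a
set of Lebesgue measure at least $r^\kappa$.
\end{definition}

\begin{lemma}\label{lem:analytic}
For every $p$ there are $M(p)\ge p$ and $\kappa(p)$ such that each
Hamiltonian with an approximate torus of type $(p,M(p))$ has the
property $(\mathrm T_{\kappa(p)})$.
\end{lemma}

\begin{proof}
We put $M=2L+p$ and choose $L$ in Step~2. Throughout, $t>0$ is small.
The letter $C$ stands for exponents that depend only on $p$ and
$\dim V$. The constants in the $O$-terms may depend on all data.

\emph{Step 1: Exact coordinates.}
In this step, the estimates hold for bounded $I$ and for all derivatives
in $(\theta,I)$. For $t=0$ the map $\Theta_1$ takes values in $Z$. Near
$Z$, the map $\J_\perp$ is a submersion with zero set $Y$. After
composition with a retraction, which changes $\Theta_1$ by $O(t^M)$, we
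may thus assume that $\Theta_1$ and $\Theta$ take values in the cone
$Y$.

The form $t^{-b}\Theta^*\omega-\omega_0$ is exact and $O(t^{2L})$. The
radial homotopy in $I$ and Fourier series in $\theta$ give a primitive
of the same size. By Moser's method we can compose $\Theta$ with a map
that is $O(t^{2L})$-close to the identity, so that for $|I|<1$
\[
 \Theta^*\omega=t^b\omega_0,\qquad
 \hat h:=h\circ\Theta=H+O(t^{2L}).
\]
Now $\Theta$ is a local diffeomorphism to $Y$. Since $X_h$ is tangent to
$Y$, it maps trajectories of $\hat h$ to trajectories of $h$, up to a
constant change of time.

\emph{Step 2: Invariant tori of $\hat h$.}
The twist of $H$ degenerates as $t\to0$. Following Moser and P\"oschel,
we use the frequencies as parameters. The inverse of
$\partial_I^2H(0,t)$ is $O(t^{-p})$. Let $\Omega$ be the ball of radius
$t^{3p}$ around $\partial_IH(0,t)$. On the concentric ball of twice this
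radius, $\partial_IH$ has a local inverse $\iota$ with values near $0$.
The derivatives of $\iota$ up to order $k_0$ are $O(t^{-C})$, where
$k_0$ belongs to $n=2s$ in Theorem~\ref{thm:kam}. For bounded $u$ we
define $P$ by
\[
 t^{-L}\Big(\hat h\big(\theta,\iota(\nu)+t^Lu\big)
   -H\big(\iota(\nu),t\big)\Big)
 =\nu\cdot u+P(\theta,u,\nu).
\]
By Taylor's formula, $\|P\|_{C^{k_0}}=O(t^{L-C})$. We multiply $P$ by a
cut-off function of $\nu$ that equals $1$ on $\Omega$ and is supported
in the larger ball. This only increases $C$.

We regard $\nu\cdot u+P$ as a Hamiltonian with actions $(u,\nu)$ and
angles $(\theta,\varphi)\in\T^{2s}$. It is a perturbation of the fixed
non-degenerate form $\nu\cdot u$. We apply Theorem~\ref{thm:kam} on a
fixed ball that contains $\{|u|\le1\}\times\Omega$. The invariant tori
cover everything except a set of measure $O(t^{(L-C)/2})$. We choose $L$
with $(L-C)/2>3ps$, so that this is small compared with the measure of
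$\Omega$.

The variable $\nu$ is conserved and hence constant on each torus. Since
the torus is a Lagrangian graph, $u$ is then a function of $\theta$
alone. So the torus projects to an invariant $s$-torus of the system in
$(\theta,u)$ with parameter $\nu$. For $\nu\in\Omega$ this is the system
of $\hat h$ in the coordinates $I=\iota(\nu)+t^Lu$. By Fubini's theorem,
there is $\nu\in\Omega$ for which these tori cover at least half of
$\T^s\times\{|u|\le1\}$. Thus the invariant $s$-tori of $\hat h$ cover a
set of measure at least a constant times $t^{Ls}$.

\emph{Step 3: Return to $V$.}
On each of these tori, $\Theta$ is an immersion whose fibres are the
cosets of a finite subgroup, because the linear flow is minimal. Hence
the image is an invariant $s$-torus of $h$.

The map $\Theta$ is bounded in $C^2$, and the inverse of its derivative
is $O(t^{-p})$ because $\Theta^*\omega=t^b\omega_0$. So it is injective
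on balls of radius $t^{p+1}$. One such ball meets the tori in a set of
measure at least $t^C$. The image of this set has Liouville measure at
least $t^C$ in $Y$, with a larger $C$. After multiplication by $t^{-e}$
it lies in a fixed compact neighbourhood of $Z$ in $Y$. Since
$G\times Y\to V$ is a submersion, its $G$-orbit has measure at least
$t^C$ in $V$, again with a larger $C$. This orbit is covered by
invariant $s$-tori that lie in a ball of radius $O(t)$. The lemma
follows.
\end{proof}

\subsection{Existence of a twist condition}

Let $\cA$ be an affine space of $D$-jets of Hamiltonians, $D\ge2$. It
may consist of a single jet. For $d\ge D$, let $\cA_d$ be the affine
space of all $d$-jets of Hamiltonians whose $D$-jet lies in $\cA$.

\begin{theorem}\label{thm:main}
Let $G$ be a compact Lie group, $S$ a torus, and $V\neq0$ a proper
symplectic representation of $G\times S$. Suppose that the quadratic
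part of every element of $\cA$ is of the form $\J^\eta$ with
$\eta\in\mathfrak s$, and that $\exp(\R\eta)$ is dense in $S$ for at
least one element. Then there are integers $d,\kappa$ and a non-zero
polynomial $\Delta$ on $\cA_d$ such that every smooth $G$-invariant
Hamiltonian $h$ with
\[
 j^dh\in\cA_d\qquad\text{and}\qquad\Delta(j^dh)\ne0
\]
has the property $(\mathrm T_\kappa)$.
\end{theorem}

\begin{proof}
We may assume that $S$ acts faithfully. Consider the invariant Taylor
series whose $D$-jet lies in $\cA$. As coordinates $a_1,a_2,\dots$ on
this space we use affine coordinates on $\cA$, followed by the
coefficients with respect to a homogeneous basis of the invariants of
degree greater than $D$.

Let $\mathcal C_k$ be the set of series that have an approximate torus
of type $(p,M(p))$ for some $p\le k$, with $\Theta_1$ and $H$ of degree
at most $k$. These sets increase with $k$. Definition~\ref{def:approx}
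consists of finitely many polynomial equations and inequations for the
coefficients. By Tarski's theorem, $\mathcal C_k$ is given by a
semialgebraic condition on finitely many $a_i$. By
Lemma~\ref{lem:analytic}, it suffices to find $k$ and a non-zero
polynomial $\Delta$ with $\{\Delta\ne0\}\subset\mathcal C_k$.

Suppose that there is no such pair. Then for each pair
$\lambda=(k,\Delta)$ there is a real point
$a^\lambda\notin\mathcal C_k$ with $\Delta(a^\lambda)\ne0$. The pairs
form a directed set if we order the integers by size and the polynomials
by divisibility. We choose an ultrafilter that contains all final
segments, and let $R$ be the corresponding ultrapower of $\R$. The
points $a^\lambda$ define elements $a_i\in R$ and thus an invariant
series $h$ over $R$. By construction the $a_i$ are algebraically
independent over $\R$, and $h$ satisfies none of the conditions
$\mathcal C_k$ over $R$.

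We check the hypotheses of Lemma~\ref{lem:formal}. The value of a
non-zero integral form of $S$ at $\eta$ is a real affine function of the
$a_i$. It is not the zero function, by the density assumption. Hence it
does not vanish at $(a_i)$, and (a) holds. We can extend the $a_i$ to a
transcendence basis of $R$ over $\R$. In characteristic zero, the values
of a derivation on such a basis can be prescribed freely. This gives
(b).

Lemma~\ref{lem:formal} now provides $\Theta_1$ and $H$. We choose $p$
larger than $e$, $b$ and the order of $\det\partial_I^2H(0)$, and
truncate $\Theta_1$ and $H$ modulo $t^{M(p)}$. The result is an
approximate torus of type $(p,M(p))$ with coefficients in $R$. Hence $h$
satisfies $\mathcal C_k$ over $R$ for large $k$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:definite}
Fix any finite jet of a $G$-invariant Hamiltonian with definite
quadratic part. There are $d$, $\kappa$ and a non-zero polynomial
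$\Delta$ on the space of invariant $d$-jets that extend it, such that
$\Delta(j^dh)\ne0$ implies $(\mathrm T_\kappa)$.
\end{corollary}

\begin{proof}
Let $S$ be the closure of the linearized flow. The quadratic part is a
component of the momentum map of $S$, so $V$ is proper. We take for
$\cA$ the given jet.
\end{proof}

\begin{corollary}\label{cor:generic}
For every symplectic representation $V\ne0$ of a compact group there are
$d$, $\kappa$ and a non-zero polynomial $\Delta$ on the space of all
$d$-jets of Hamiltonians with the following property. If the quadratic
part of $h$ is elliptic and $\Delta(j^dh)\ne0$, then $h$ has the
property $(\mathrm T_\kappa)$.
\end{corollary}

\begin{proof}
We split $V=\bigoplus V_j$ as in Lemma~\ref{lem:williamson}. Let $S$ be
the torus of unit scalars on the summands, and let $\cA$ be the space of
the forms $\sum\nu_j|x_j|^2$. Theorem~\ref{thm:main} gives $d$, $\kappa$
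and a polynomial $\Delta_0$ on $\cA_d$. By Lemma~\ref{lem:williamson},
the jets with elliptic quadratic part are those that an equivariant
linear symplectic map moves into $\cA_d$. Among them, the jets that
cannot be moved into $\{\Delta_0\ne0\}$ form a semialgebraic set. This
set has no interior point, because $\{\Delta_0\ne0\}$ is dense in
$\cA_d$. So it lies in the zero set of a non-zero polynomial $\Delta$.
Increasing $\kappa$ by $1$ absorbs the linear change of coordinates.
\end{proof}

\begin{remark}
If $\der X_h(0)$ has an eigenvalue off the imaginary axis, then all
trajectories that stay near $0$ lie in a center manifold, which is a
null set. Generically the linearized flow is bounded on the center space
\cite{DMM}; this follows from condition (GC) of \cite{Som}. Thus for a
generic invariant Hamiltonian, invariant tori fill a set of positive
measure in every neighbourhood of $0$ if and only if all eigenvalues are
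purely imaginary.
\end{remark}

\section{Examples of resonant equilibria}

\begin{example}
We consider two representations from \cite[Section~4]{Som}. Both are
irreducible, so an invariant elliptic quadratic form is a multiple of
$|x|^2$ and all linear frequencies coincide.

For $G=\SU(2)^3$ and $V=\C^2\otimes\C^2\otimes\C^2$, the momentum of a
highest weight vector is regular. So $s=\frac12(16-9+3)=5$.

For $G=\SU(6)$ and $V=\mathfrak{sl}(6,\C)$, the momentum of the
nilpotent element of a standard principal $\mathfrak{sl}_2$-triple is
regular. So $s=\frac12(70-35+5)=20$. Here the strata of relative
equilibria in \cite{Som} have dimension at most $40$, while $V$ has real
dimension $70$. By Corollary~\ref{cor:generic}, invariant $20$-tori
generically fill a set of positive measure at arbitrarily low energy.
\end{example}

\begin{example}
Let $G$ be trivial and let the quadratic part be $\sum\nu_j|x_j|^2$ on
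$\C^n$, with arbitrary $\nu_j>0$. Corollary~\ref{cor:definite} gives
Lagrangian invariant tori that fill a set of positive measure, without
any non-resonance condition. For instance, we may prescribe a
non-integrable cubic normal form of the $1:1:2$ resonance \cite{Dui}.
The corollary applies in particular to all polynomial Hamiltonians of
degree $d$ that have the prescribed jet and lie outside an algebraic
hypersurface.
\end{example}

\begin{example}
Let the binary icosahedral group act on $V=\C^2$, and let the quadratic
part be $|x|^2$. Then $s=2$. The terms of the Birkhoff normal form are
polynomials in $|x|^2$ and in the three components of the Hopf map, and
they are invariant under the icosahedral group. Its invariants on $\R^3$
of degree less than $6$ are polynomials in the squared norm. Hence every
$11$-jet is the jet of a Hamiltonian that is a function of $|x|^2$ in
suitable equivariant symplectic coordinates. All small trajectories of
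such a Hamiltonian are periodic, so it has no invariant $2$-torus near
$0$. Therefore $d\ge12$ in Theorem~\ref{thm:main}. In contrast to
Arnold's theorem, the twist condition cannot in general be read off from
the $4$-jet.
\end{example}

\end{document}
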